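# Basin crossings set the correlation length of deformed inherent structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-affine displacement (NAD) between the inherent structures of a liquid configuration and of its sheared copy has a correlation length that grows on cooling. This growth has been read as a critical divergence near the Kauzmann temperature. We derive the scaling law of the length for NAD fields generated by dilute basin crossings in an elastic medium, and we show that a class of three-dimensional short-range Hamiltonians generates such fields exactly. The length is a constant times $n^{-1/3}$, where $n$ is the density of crossings, and the finite-size scaling variable is $nL^3$. In the solvable class the length is bounded uniformly in temperature at fixed strain $\gamma$, even through a phase transition. For independent units it passes through a maximum of order $\gamma^{-1/2}$ and then becomes microscopic again.

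## I. Introduction

The viscosity of a supercooled liquid rises by many orders of magnitude while its pair structure hardly changes. Particle motion meanwhile becomes cooperative over a growing distance [1], and much effort has gone into finding a static length that accompanies it. Random first order theory predicts such a length, diverging at the Kauzmann temperature $T_K$ [2].

One approach starts from inherent structures (IS), the local minima of the potential energy [3]. Del Gado *et al.* compared the IS of a sheared configuration with the sheared IS of the original one, and found large correlated domains in the difference, the NAD field [4]. Mosayebi *et al.* extracted a length $\xi_B$ from the coarse-grained directions of this field [5,6]. Their data for two model liquids collapsed onto a critical scaling form with $T_c=T_K$ and fitted exponents. They left open the location and nature of the transition.

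Other work suggests a different origin. Léonforte found no critical behavior in related lengths [7]. At low temperature the NAD shows the quadrupolar patterns of localized rearrangements [8]. Nishikawa *et al.* saw that nearby IS differ by Eshelby-like defects, and that the concentration of defects met during a quench varies smoothly with temperature [9]. Defects are also the basis of Stillinger's argument against an ideal glass transition [10]. On the theoretical side, the harmonic NAD has $1/r$ correlations [11], and a heterogeneity length appears in its derivatives [12]. Randomly placed defects give displacements with a Holtsmark distribution [13,14], whose $-5/2$ tail was discussed for viscous liquids by Dyre [15]. These theories treat either linear response or the moments and one-point statistics of defect fields. To our knowledge, none of them determines $\xi_B$, which is a nonlinear functional of a field containing both contributions.

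Here we derive the limiting law of the coarse-grained directions, and from it the dependence of the length on temperature, strain and system size. The law holds under three explicit assumptions. We prove these assumptions for a class of Hamiltonians in which equilibrium sampling, deformation and steepest descent can all be treated exactly. We do not prove them for the particle models of Ref. [6]. For those we show, without assumptions, that the published exponents cannot be asymptotic.

Sections II and III define the solvable class and compute its NAD. Section IV states the general assumptions and derives the limiting field. Section V treats the correlation length and its finite-size scaling, and Sec. VI concludes.

## II. Model description

We use a periodic cubic lattice of $L^3$ sites with unit spacing, and set $k_B=1$. An elastic matrix has displacements $\mathbf u_x$, with $\sum_x\mathbf u_x=0$, and a uniform dilation $e$. Gradient and curl use forward differences, and the divergence uses backward differences. Each site carries a bistable unit with coordinate $q_x\in\mathbb R$ and excess volume $v(q_x)$. At shear strain $\gamma$ the energy is

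$$
U_\gamma=\sum_x\Big[\frac M2\big(\operatorname{div}\mathbf u_x+e-v(q_x)-\gamma\eta_x\big)^2+\frac\mu2|\operatorname{curl}\mathbf u_x|^2+V(q_x)\Big]+W. \tag{1}
$$

The moduli $M$ and $\mu$ are positive. The $\eta_x$ are independent centered Gaussians of variance $\sigma^2>0$. They represent the random forces that shear exerts in a disordered solid.

The double well $V$ is smooth and even, with $V'<0$ on $(0,1)$ and $V'>0$ on $(1,\infty)$, and it grows at least linearly at infinity. Its barrier is $E_b=V(0)-V(1)$. The function $v$ is smooth, odd and nondecreasing. It vanishes for $|q|\le q_0$ and equals $v_0/2>0$ for $q\ge q_1$, where $0<q_0<q_1<1$.

The term $W$ is any smooth, translation-invariant, finite-range interaction among the $v(q_x)$. With $|\partial W/\partial v_x|\le W_1$, we require only

$$
|V'(q)|>W_1|v'(q)|\qquad(q_0\le|q|\le q_1). \tag{2}
$$

This holds for any given $W$ if the wells are steep enough. The class therefore contains soft-spin versions of all finite-range Ising-type models.

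For fixed $q$, the elastic part of Eq. (1) is a positive definite quadratic function of $(\mathbf u,e)$ with minimum zero. This is a lattice form of the classical fact that dilatation centers in an isotropic medium do not interact [16]. Integrating out $(\mathbf u,e)$, the equilibrium weight of $q$ is $\exp[-(\sum_xV(q_x)+W)/T]$. For $W=0$ the units are independent and there is no phase transition.

## III. Method for extracting the NAD

### A. Affine deformations

We draw a configuration $X$ from the Gibbs distribution of $U_0$. Since $\mathbf u$ is measured from the affinely deformed lattice, shear leaves $(\mathbf u,e)$ unchanged and replaces $U_0$ by $U_\gamma$. It also stretches or compresses each unit, $q_x\to q_x+\gamma a_x$, with independent random signs $a_x=\pm1$. We take $0<\gamma\le q_0$.

As in Refs. [4–6], the NAD is $\mathbf d=\mathbf u^{\rm dq}-\mathbf u^{\rm qd}$. Here "dq" means deforming and then quenching, and "qd" is the reverse order. Quenches follow steepest descent. Brackets denote averages over $X$, $a$ and $\eta$.

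### B. Inherent structures

Let $h_t$ be the lattice heat kernel, let $\Gamma=-\int_0^\infty\nabla h_t\,dt$, and let $*$ denote convolution. Then $\operatorname{div}\Gamma_x=\delta_{x0}-L^{-3}$ and $\operatorname{curl}\Gamma=0$.

**Result 1.** *Almost surely,*

$$
\mathbf d=\Gamma*(S+\gamma\eta),\qquad S_x=\frac{v_0}{2}\big[\operatorname{sgn}(q_x+\gamma a_x)-\operatorname{sgn}q_x\big]. \tag{3}
$$

*Proof.* While $|q_x|\le q_0$, the descent obeys $\dot q_x=-V'(q_x)$, whatever the other variables do. Hence $q_x$ keeps its sign and stays away from zero. Sublevel sets of $U_\gamma$ are compact, so the trajectory approaches the set of stationary points.

At a stationary point the elastic energy takes its minimum value zero, so it exerts no force on $q$. Thus $V'(q_x)+v'(q_x)\,\partial W/\partial v_x=0$, and Eq. (2) gives $q_x=\pm1$. The limit is therefore unique: each $q_x$ ends at its initial sign, and $\mathbf u=\Gamma*(v+\gamma\eta)$. Subtracting the two quenches gives Eq. (3). ∎

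### C. Density of basin crossings

We call a site with $S_x\ne0$ a source. Let $\mathcal T$ be the set of sites with $|q_x|\le q_0$. Given $\mathcal T$, the coordinates on $\mathcal T$ are independent with weight $e^{-V/T}$, because $v$ vanishes there. So, given $\mathcal T$, the $S_x$ are independent. They vanish off $\mathcal T$, and on $\mathcal T$ they equal $\pm v_0$ with probability $p/2$ each, where

$$
p=\frac{\int_0^\gamma e^{-V/T}dq}{\int_{-q_0}^{q_0}e^{-V/T}dq}\le\frac{\gamma}{2q_0}. \tag{4}
$$

If $f_T$ is the equilibrium probability density of $q_x$, the density of sources at small $\gamma$ is

$$
n=\int_0^\gamma f_T(q)\,dq=\gamma f_T(0)\,[1+O(\gamma^2/T)]. \tag{5}
$$

For $W=0$, $f_T(0)=e^{-V(0)/T}/\int e^{-V/T}dq$. Interactions change this by a factor between $e^{-W_1v_0/T}$ and $e^{W_1v_0/T}$. Hence $f_T(0)$ cannot vanish at any $T>0$.

The same quantity governs the dynamics. The planes $q_x=0$ are the exact basin boundaries, and Newtonian motion with unit mass crosses each at the mean rate $f_T(0)\sqrt{2T/\pi}$. To leading order, a strain $\gamma$ therefore produces as many IS transitions as a time $\gamma\sqrt{\pi/2T}$. This gives a precise form, within the model, to the analogy between strain and time noted in Ref. [6].

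## IV. Characterizing the NAD field

### A. Elastic kernel

To include shear transformations, we now allow $S_x$ to be a symmetric tensor and set

$$
\Gamma=\int_0^\infty\Gamma^t\,dt,\qquad \Gamma^tS=-S\,\nabla h_t-\kappa\,t\,\nabla(S:\nabla\nabla h_t),\qquad0\le\kappa<1. \tag{6}
$$

The continuum version $\Gamma^c$ is the Eshelby far field of a force dipole $\mu S$, with $\kappa=1-\mu/M$. It is odd and decays as $r^{-2}$. The kernel of Eq. (3) is obtained by setting $\kappa=0$ and taking $S$ proportional to the unit tensor.

Let $\Gamma^{<\tau}$ and $\Gamma^{>\tau}$ be the contributions of $t<\tau$ and $t>\tau$. Uniformly in $L$, and also in the continuum,

$$
\|\Gamma^{<\tau}\|_1\le C\tau^{1/2},\qquad\|\Gamma^{>\tau}\|_2^2\le C\tau^{-1/2},\qquad\sum_x\Gamma^t_x=0. \tag{7}
$$

Throughout, $C$ denotes a constant independent of $T$, $\gamma$ and $L$.

For the first bound, the one-dimensional heat kernel is unimodal with maximum at most $Ct^{-1/2}$. This gives $\|\nabla h_t\|_1\le Ct^{-1/2}$, and periodization does not increase the norm. Writing $h_t$ as a threefold convolution gives $\|\nabla\nabla\nabla h_t\|_1\le Ct^{-3/2}$.

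For the second, put $\Omega(k)=2\sum_\alpha(1-\cos k_\alpha)$. The Fourier transform of $\Gamma^{>\tau}$ is at most $C\Omega^{-1/2}e^{-\tau\Omega/2}$. The sum over $k\neq0$ in Parseval's identity is then bounded by $C\int k^{-2}e^{-\tau k^2/C}d^3k=C'\tau^{-1/2}$.

Write $\operatorname{av}_B$ for the average over a ball or cube $B$ of linear size $b$, with $1\le b\le L$. Young's inequality and Eq. (7) with $\tau=b^2$ give

$$
\sum_y\big(\operatorname{av}_{x\in B}|\Gamma_{x-y}|\big)^2\le\big(Cb^{-3/2}\|\Gamma^{<\tau}\|_1+\|\Gamma^{>\tau}\|_2\big)^2\le C'/b. \tag{8}
$$

### B. Dilute sources

Consider a sequence of translation-invariant random NAD fields with the following properties.

**(A1) Elastic far field.** We have $\mathbf d=\Gamma*S+\boldsymbol\zeta+\gamma\mathbf w$. The $S_x$ are uniformly bounded and nonzero with probability $n$. When nonzero, they have a fixed law $\mathsf P$. The remainder $\boldsymbol\zeta$ vanishes if there is no source, and $\langle|\boldsymbol\zeta_x|\rangle=o(n^{2/3})$.

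**(A2) Rare crossings.** The $S_x$ are independent given some random environment. For a function with $|\varphi|\le1$ and $\varphi(0)=0$, let $p_x(\varphi)$ be the conditional mean of $\varphi(S_x)$. There is an $\epsilon\to0$ such that, for all such $\varphi$ and all real arrays $g$,

$$
|p_x(\varphi)|\le\epsilon,\qquad\operatorname{Var}\sum_xg_xp_x(\varphi)\le\epsilon n\sum_xg_x^2. \tag{9}
$$

**(A3) Self-averaging harmonic response.** The law of $\mathbf w_x$ converges to a law without atoms that is symmetric under $\mathbf w\to-\mathbf w$. For bounded Lipschitz $\varphi$, the variance of $\operatorname{av}_B\varphi(\mathbf w_x)$ tends to zero whenever the side of the cube $B$ diverges.

The remainder $\boldsymbol\zeta$ leaves room for anharmonic cores and higher multipoles. No independence between $\mathbf w$ and $S$ is assumed.

In the model, (A1) is Result 1, with $\boldsymbol\zeta=0$ and $\mathbf w=\Gamma*\eta$. For (A2), take $\mathcal T$ as the environment. Let $\chi$ be the maximum over $k$ of the structure factor of $\mathcal T$, normalized by its density. Then Eq. (9) holds with $\epsilon=p\max(1,\chi)$. So (A2) holds as $\gamma\to0$ whenever the susceptibility $\chi$ stays finite. For $W=0$ no environment is needed and $\epsilon=n\le\gamma/2q_0$, uniformly in $T$.

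For (A3), $\mathbf w_x$ is a centered Gaussian whose covariance converges as $L\to\infty$. It is nondegenerate, since $\Omega\le12$ and Parseval's identity give, for any vector $\mathbf z$,

$$
\langle(\mathbf z\cdot\mathbf w_x)^2\rangle\ge\frac{\sigma^2}{144}\sum_y(\mathbf z\cdot\nabla\delta_{y0})^2\ge\frac{\sigma^2|\mathbf z|^2}{144}. \tag{10}
$$

The Gaussian Poincaré inequality, $\operatorname{Var}Z\le\sigma^2\sum_y\langle|\partial Z/\partial\eta_y|^2\rangle$ [17], together with Eq. (8), bounds the variance in (A3) by $C/b$.

### C. Distribution of NAD vectors

Define

$$
\ell=n^{-1/3},\qquad m=nL^3,\qquad\lambda=\gamma n^{-2/3}. \tag{11}
$$

These are the distance between sources, their mean number, and the strength of the harmonic response relative to their typical field. We consider sequences in which $m$ converges in $(0,\infty]$ and $\lambda$ converges in $[0,\infty)$, and use the same symbols for the limits.

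Take Poisson points $\mathbf r_i$ of unit density on a torus of volume $m$, or on $\mathbb R^3$ if $m=\infty$. Give them independent tensors $S_i$ of law $\mathsf P$, and set

$$
\mathbf H(\mathbf r)=\sum_i\Gamma^c(\mathbf r-\mathbf r_i)S_i. \tag{12}
$$

The sum means the limit $\delta\to0$ with the integral in Eq. (6) restricted to $\delta<t<1/\delta$.

**Result 2.** *Under (A1) and (A2), the field $\mathbf Y(\mathbf r)=\ell^2(\Gamma*S+\boldsymbol\zeta)_{\lfloor\ell\mathbf r\rfloor}$ converges in distribution to $\mathbf H$ in $L^1$ of every bounded region. For finite $m$, the number of sources converges jointly with it.*

*Proof.* We first use the standard thinning argument [18]. For continuous $\psi\ge0$ of bounded support, the Laplace functional of the rescaled sources is

$$
\Big\langle\prod_x\big[1-p_x\big(1-e^{-\psi(x/\ell,\cdot)}\big)\big]\Big\rangle,
$$

with $\psi=0$ at $S=0$ by convention. For a product $g(x/\ell)\varphi(S)$, the sum $\sum_xg(x/\ell)p_x(\varphi)$ has a mean tending to $\int g\int\varphi\,d\mathsf P$ and a variance $O(\epsilon)$. Finite sums of such products approximate $1-e^{-\psi}$ uniformly. Each factor in the product over $x$ is within $\epsilon$ of one. The functional therefore tends to $\exp[-\iint(1-e^{-\psi})\,d\mathbf r\,d\mathsf P]$, which is that of the Poisson process.

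Next we split the integral in Eq. (6) at $t=\delta\ell^2$ and $t=\ell^2/\delta$.

1. By Eq. (7), short times contribute at most $C\ell^2n(\delta\ell^2)^{1/2}=C\delta^{1/2}$ to $\langle|\mathbf Y|\rangle$.

2. For long times, decompose $S$ into its mean, the fluctuation of its conditional mean, and the rest. The mean drops out because $\Gamma^t$ sums to zero. By Eq. (9) and conditional independence, the other two parts contribute a mean square of at most $C\ell^4n\|\Gamma^{>\ell^2/\delta}\|_2^2\le C'\delta^{1/2}$.

3. For intermediate times, the Fourier transform of the rescaled kernel converges pointwise in the variable $\ell k$. It and its derivatives are dominated by Gaussians. On the infinite lattice the kernel therefore converges uniformly and is bounded by $C_\delta(1+|\mathbf r|)^{-4}$. This bound controls the periodic images, and shows that sources beyond distance $R$ contribute $O(1/R)$ in mean. The remaining sum depends continuously on the point configuration, so it converges to its Poisson counterpart.

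The bounds in steps 1 and 2 also hold for the Poisson field, which shows that Eq. (12) converges. The term $\ell^2\boldsymbol\zeta$ vanishes in mean. Letting $\delta\to0$ completes the proof. ∎

For the model at $m=\infty$, $\mathbf H$ in units of $v_0/4\pi$ has the Holtsmark law [13]

$$
\langle e^{i\mathbf k\cdot\mathbf H}\rangle=\exp\big[-\tfrac4{15}(2\pi|\mathbf k|)^{3/2}\big]. \tag{13}
$$

Its components have the $-5/2$ tail seen in Ref. [6]. The typical source field is of order $n^{2/3}\propto\gamma^{2/3}$, which exceeds the harmonic term as $\gamma\to0$. In a large system, linear response therefore fails at a typical site, and not only near the sources.

The mean length $\bar d=\langle|\mathbf d_x|^2\rangle^{1/2}$ in the model follows exactly from Eq. (3), because the $S_x$ are centered and uncorrelated:

$$
\bar d^{\,2}=I_L\,(nv_0^2+\gamma^2\sigma^2),\qquad I_L=L^{-3}\sum_{k\ne0}\Omega(k)^{-1}. \tag{14}
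$$

## V. Coarse-grained NAD

Write $\hat{\mathbf d}=\mathbf d/|\mathbf d|$, with $\hat{\mathbf 0}=\mathbf 0$. Following Ref. [6], let $\mathbf D(b)$ be the average of $\hat{\mathbf d}_x$ over a ball of radius $b$. For a threshold $0<\theta<1$, define

$$
F(b)=\langle|\mathbf D(b)|^2\rangle,\qquad\xi(\theta)=\inf\{b:F(b)\le\theta\}. \tag{15}
$$

If $F^{1/2}$ decayed exponentially, $\xi(e^{-2})$ would be the decay length $\xi_D'$ of Ref. [6].

The length $\xi_B$ is the radius at which the peak of the histogram of $|\mathbf D|^2$ first drops to $1/e$. Take bins of fixed width $\Delta<1/e$. By Markov's inequality, the last bin holds most of the weight when $F>1-\Delta/3$, and the first bin does when $F\le\Delta/3$. Hence

$$
\xi(1-\Delta/3)\le\xi_B\le\xi(\Delta/3). \tag{16}
$$

The bounds and bulk exponents below thus apply to $\xi_B$ as well.

### A. Bound at fixed deformation

**Result 3.** *In the model, for every $W$, $T$, $\gamma\le q_0$ and $1\le b\le L$,*

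$$
F(b)\le\frac Cb\Big(1+\frac{nv_0^2}{\gamma^2\sigma^2}\Big). \tag{17}
$$

*In all sufficiently large boxes, therefore, $\xi(\theta)\le C/(\theta\gamma)$ at every temperature.*

*Proof.* Condition on $\mathcal T$. Then $\mathbf D$ is an odd function of the independent symmetric variables $S_y$ and $\eta_y$, so its mean is zero. By the Efron–Stein inequality [17], its variance is at most the sum of the mean variances with respect to single variables.

For nonzero $\mathbf h$,

$$
|\widehat{\mathbf h+\mathbf a}-\hat{\mathbf h}|\le2|\mathbf a|/|\mathbf h|. \tag{18}
$$

Put $Z_y=\operatorname{av}_x(|\Gamma_{x-y}|/|\mathbf d_x|)$. Setting $S_y$ to zero changes $\mathbf D$ by at most $2|S_y|Z_y$, and $|\partial\mathbf D/\partial\eta_y|\le\gamma Z_y$. Using the Gaussian Poincaré inequality for $\eta_y$,

$$
F(b)\le\sum_y\big\langle(4S_y^2+\gamma^2\sigma^2)Z_y^2\big\rangle.
$$

For fixed $S$, Eq. (10) shows that $\mathbf d_x$ has a probability density bounded by $C(\gamma\sigma)^{-3}$. The mean of $|\mathbf d_x|^{-2}$ over $\eta$ is therefore at most $C(\gamma\sigma)^{-2}$. By Minkowski's inequality, the mean of $Z_y^2$ over $\eta$ is at most $C(\gamma\sigma)^{-2}(\operatorname{av}_x|\Gamma_{x-y}|)^2$. Equation (8) now gives Eq. (17), and the last claim follows from $n\le\gamma/2q_0$. ∎

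Nothing was assumed about $\chi$. In this class the length stays bounded even when $W$ drives the system through a critical point.

### B. Static length scale from the histogram

Let $\mathbf G_\lambda(\mathbf h)$ be the mean of the unit vector along $\mathbf h+\lambda\mathbf w$, taken over the limiting law of $\mathbf w$. Define

$$
\boldsymbol{\mathcal D}(s)=\operatorname{av}_{|\mathbf r|\le s}\mathbf G_\lambda(\mathbf H(\mathbf r)),\qquad\mathcal F(s)=\langle|\boldsymbol{\mathcal D}(s)|^2\rangle, \tag{19}
$$

and put $c_-=\inf\{s:\mathcal F(s)\le\theta\}$ and $c_+=\inf\{s:\mathcal F(s)<\theta\}$. These are monotone in $\theta$ and coincide except at countably many thresholds. We write $c$ for their common value.

**Result 4.** *Under (A1)–(A3), $\mathbf D(s\ell)$ converges in distribution to $\boldsymbol{\mathcal D}(s)$ for every $s>0$. Moreover:*

- *(i) $\limsup\xi/\ell\le c_+$, and $c_+<\infty$ if $m=\infty$.*
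- *(ii) If $\mathcal F(0^+)>\theta$, then $\liminf\xi/\ell\ge c_->0$.*
- *(iii) $\mathcal F(0^+)=\langle|\mathbf G_\lambda(\mathbf H(0))|^2\rangle$, which equals $1-e^{-m}$ for $\lambda=0$.*

*Proof.* Apply (A3) to cubes whose side is a small fraction of $\ell$. It shows that the empirical law of $(x/\ell,\mathbf w_x)$ over the ball converges in probability to a product: the uniform law times the law of $\mathbf w$. This limit is deterministic, so the convergence holds jointly with Result 2. By Skorokhod's representation [18], we may take both convergences to be almost sure.

Now approximate $\mathbf H$ in $L^1$ by continuous functions. It follows that the empirical law of $\ell^2\mathbf d_x$ converges to the law of $\mathbf H(\mathbf r)+\lambda\mathbf w$, with $\mathbf r$ uniform and $\mathbf w$ independent. The unit vector is bounded, and continuous away from zero. Its average therefore converges, provided the limiting law has no atom at zero.

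For $\lambda>0$ there is no atom, by (A3). For $\lambda=0$, suppose there is a source within some finite distance of $\mathbf r$. Choose one such source at random and condition on everything except its position. Its field at $\mathbf r$ is a nonconstant real-analytic function of that position, since $\kappa<1$. Hence $\mathbf H(\mathbf r)=0$ has probability zero. The only remaining case is a finite torus without sources. There $\hat{\mathbf d}=\hat{\mathbf w}$, whose average tends to $\mathbf 0=\mathbf G_0(\mathbf 0)$. This proves the convergence.

Since $|\mathbf D|\le1$, we also have $F(s\ell)\to\mathcal F(s)$, which gives the inequality in (i). For $m=\infty$ the Poisson process is ergodic. Inverting all positions reverses $\mathbf H(0)$, and $\mathbf G_\lambda$ is odd. The mean ergodic theorem thus gives $\mathcal F(s)\to0$ as $s\to\infty$, so $c_+$ is finite. Statement (iii) follows from Lebesgue's differentiation theorem.

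For (ii), note that $|\mathbf D(b)-\mathbf D(b')|\le C(|b-b'|+1)/b$. The convergence of $F(s\ell)$ is therefore uniform on compact subsets of $s>0$. To control smaller radii, average the field $\mathbf D(b)$ over a larger ball of radius $b'$. The result differs from $\mathbf D(b')$ by at most $Cb/b'$, so translation invariance gives

$$
F(b)^{1/2}\ge F(b')^{1/2}-Cb/b'.
$$

Choose $b'=s_1\ell$ with $\mathcal F(s_1)>\theta$. Then $F(b)>\theta$ for all $b$ below a small fixed multiple of $\ell$. Together with the uniform convergence, this proves (ii). ∎

For the model at fixed $T$ with bounded $\chi$, Eq. (5) gives $\lambda\to0$ as $\gamma\to0$. For $\gamma L^3\to\infty$, Result 4 and Eq. (14) then yield

$$
\boxed{\;\xi\simeq c\,[\gamma f_T(0)]^{-1/3},\qquad\xi\,\bar d^{\,2/3}\to c\,(I_\infty v_0^2)^{1/3}.\;} \tag{20}
$$

The number $c$ depends only on the threshold $\theta$. It is independent of $T$, $V$, $W$ and the moduli. The growth of the length thus carries the same information as the decrease of the mean displacement. For general sources with $m=\infty$ and $\lambda=0$, the law $\xi\simeq c\,n^{-1/3}$ still holds, with $c$ depending also on $\mathsf P$ and $\kappa$.

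### C. Decay at large distances

Exponential fits of $F(b)^{1/2}$ were used in Ref. [6]. The limiting function is algebraic instead, and its amplitude can be computed.

**Result 5.** *For the sources of the model, with $m=\infty$ and $\lambda=0$,*

$$
\lim_{s\to\infty}s\,\mathcal F(s)=\frac{8}{\pi^3}\Big(\frac{15}4\Big)^{1/3}\Gamma_{\!E}(5/3)^2\approx0.327, \tag{21}
$$

*where $\Gamma_{\!E}$ is Euler's gamma function.*

*Proof.* Directions do not depend on $v_0$, so we take the source field to be $\pm\mathbf K$ with $\mathbf K(\mathbf r)=\mathbf r/|\mathbf r|^3$. Let $\delta_{\mathbf y}\boldsymbol{\mathcal D}$ be the change caused by adding a source at $\mathbf y$. For square-integrable functions of a Poisson process, the first term of the Fock expansion and the Poincaré inequality give [19]

$$
\int|\langle\delta_{\mathbf y}\boldsymbol{\mathcal D}\rangle|^2d\mathbf y\le\mathcal F(s)\le\int\langle|\delta_{\mathbf y}\boldsymbol{\mathcal D}|^2\rangle\,d\mathbf y, \tag{22}
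$$

where the integrals include an average over the sign. We have used $\langle\boldsymbol{\mathcal D}\rangle=0$.

Put $\mathbf y=s\mathbf z$. By Eq. (18),

$$
s^2|\delta_{\mathbf y}\boldsymbol{\mathcal D}|\le2\operatorname{av}_{|\mathbf r|\le1}\frac{|\mathbf K(\mathbf r-\mathbf z)|}{|\mathbf H(s\mathbf r)|}.
$$

The law (13) has a bounded density, so $\langle|\mathbf H|^{-2}\rangle<\infty$. The root mean square of the right-hand side is therefore at most $C(1+|\mathbf z|)^{-2}$, which is square integrable in $\mathbf z$.

The law of $\mathbf H(s\mathbf r)$ does not depend on $s$, so dominated convergence lets us linearize the unit vector. Up to an error that vanishes in mean square,

$$
s^2\delta_{\mathbf y}\boldsymbol{\mathcal D}=\pm\operatorname{av}_{|\mathbf r|\le1}\mathsf J(\mathbf H(s\mathbf r))\,\mathbf K(\mathbf r-\mathbf z),\qquad\mathsf J(\mathbf h)=\frac{1-\hat{\mathbf h}\hat{\mathbf h}}{|\mathbf h|}.
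$$

Approximate the integrable weight $\mathbf K$ by step functions. The mean ergodic theorem then replaces $\mathsf J$ by its mean, which is $\frac23\langle|\mathbf H|^{-1}\rangle$ by isotropy.

The average of $\mathbf K(\mathbf r-\mathbf z)$ over the unit ball is $-\mathbf z$ inside the ball and $-\mathbf z/|\mathbf z|^3$ outside. Its square integrates to $24\pi/5$. Both sides of Eq. (22), multiplied by $s$, thus tend to $(32\pi/15)\langle|\mathbf H|^{-1}\rangle^2$. Finally, Eq. (13) gives

$$
\langle|\mathbf H|^{-1}\rangle=\frac2\pi\int_0^\infty e^{-\frac4{15}(2\pi k)^{3/2}}dk=\pi^{-2}\Big(\frac{15}4\Big)^{2/3}\Gamma_{\!E}(5/3).\qquad∎
$$

### D. Temperature dependence

Cooling at fixed strain makes the sources rarer, so $\ell$ grows. It also increases $\lambda$, until the harmonic response determines the directions. The length is therefore not monotonic.

**Result 6.** *Let $W=0$ and $0<T\le E_b$. Let $\xi_\infty$ be the upper or the lower limit of $\xi$ as $L\to\infty$. There are positive constants $c_1$ and $c_2$ such that, for small $\gamma$,*

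$$
c_1\gamma^{-1/2}\le\sup_T\xi_\infty\le c_2\gamma^{-1/2}. \tag{23}
$$

*Values of this order occur only at $T\simeq2E_b/\ln(1/\gamma)$. As $T\to0$ at fixed $\gamma$, $\xi_\infty$ falls below a constant independent of $\gamma$.*

*Proof.* Take any sequence with $\gamma\to0$, arbitrary temperatures, and boxes so large that $m\to\infty$. Assumptions (A1)–(A3) hold uniformly in $T$. Pass to a subsequence on which $\lambda$ converges in $[0,\infty]$.

If the limit is finite, $\gamma^{1/2}\xi=\lambda^{1/2}\xi/\ell$ is bounded by Result 4(i). It tends to zero if $\lambda\to0$. If the limit is infinite, Eq. (17) gives $\gamma^{1/2}\xi\le C(\gamma^{1/2}+\lambda^{-3/2})\to0$. This proves the upper bound.

It also shows that a length of order $\gamma^{-1/2}$ requires $\lambda$ of order one, that is, $n/\gamma$ of order $\gamma^{1/2}$. This forces $T\to0$. Laplace's method gives $T\ln(n/\gamma)\to-E_b$, which locates the maximum.

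For the lower bound, Result 4(iii) lets us fix a small $\lambda>0$ with $\mathcal F(0^+)>\theta$. The density $n$ is continuous in $T$, vanishes as $T\to0$, and is of order $\gamma$ at $T=E_b$. Some temperature therefore realizes this $\lambda$, and Result 4(ii) applies. The last statement follows from Eq. (17) as $n\to0$. ∎

### E. Finite-size scaling analysis

References [5,6] assumed

$$
\xi_B\sim L^{\rho/\nu}Q(L^{1/\nu}t),\qquad t=(T-T_c)/T_c. \tag{24}
$$

This form is restricted in any system. Once the averaging ball covers the box, the histogram no longer changes, so a finite $\xi_B$ is at most of order $L$. If $Q$ is positive anywhere, Eq. (24) can therefore hold at large $L$ only if

$$
\rho\le\nu. \tag{25}
$$

The fits in Ref. [6] are $(\rho,\nu)=(0.9\pm0.1,\,0.65\pm0.1)$ for the Lennard-Jones mixture and $(1.5\pm0.2,\,0.60\pm0.15)$ for soft spheres. Both violate Eq. (25) throughout the quoted ranges, so they can only be effective exponents.

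For dilute sources, Result 4 replaces Eq. (24). At $\lambda=0$ and finite $m$,

$$
\xi/L\to\Psi(nL^3),\qquad\Psi(m)=m^{-1/3}c(m), \tag{26}
$$

where $c(m)$ is determined by Eq. (19) on the torus of volume $m$, and is infinite if the threshold is never reached. The exponent of $L$ is exactly one, and no critical temperature enters.

A fraction $e^{-m}$ of the samples contains no source and contributes $\boldsymbol{\mathcal D}=0$. By Result 4, $\Psi$ is positive for $m>-\ln(1-\theta)$ and zero for $m<-\ln(1-\theta)$. Cooling a finite box therefore also reduces the length, once the box holds too few sources.

Equation (26) is easily mistaken for critical scaling. If $n\propto e^{-E/T}$, the apparent exponent of $\ell$ relative to a trial $T_c$ is

$$
-\frac{d\ln\ell}{d\ln t}=\frac{E\,(T-T_c)}{3T^2}. \tag{27}
$$

It stays within 20% of its maximum for $1.4\,T_c\le T\le3.4\,T_c$. For $T_c=0.30$ this is the range $0.42\le T\lesssim1.0$, the supercooled window of the Lennard-Jones data [6]. This observation does not reproduce the fitted exponents. It shows that an Arrhenius law is close to a power law over that entire window.

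## VI. Conclusions

For NAD fields produced by dilute basin crossings, we have derived the limiting distribution of the coarse-grained directions. For given sources and a given law of the harmonic response, it depends on temperature, strain and size only through $nL^3$ and $\gamma n^{-2/3}$. In the bulk, the correlation length is proportional to the distance between crossings until the harmonic response takes over.

The Hamiltonians (1) realize this behavior exactly. With $W=0$ they give a growing length, strong size effects and the $-5/2$ tail without any phase transition. With any admissible $W$, the length stays bounded at fixed strain, whatever transitions occur. A growing NAD length is therefore not by itself evidence for a thermodynamic glass transition. Our results do not exclude such a transition.

For the particle models of Ref. [6], only Eq. (25) is unconditional. Assumptions (A1)–(A3) are motivated by the defects observed in Refs. [8,9] but remain unproved there, and the simulated systems need not be in the dilute limit. The solvable class also does not reproduce the reported independence of $\gamma$ below $10^{-4}$, since steepest descent gives $n\propto\gamma$. Result 4 does not require this proportionality. It would equally cover crossings triggered by the minimizer, whose choice is known to affect the IS [9]. We have not tested that explanation.

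Three predictions could settle the matter in simulations: a collapse of $\xi/L$ against the counted number of crossings, a constant product $\xi\bar d^{\,2/3}$ where the sources dominate, and a decrease of $\xi$ on sufficiently deep cooling at fixed strain.
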